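\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{mainthm}{Theorem}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\GSp}{\mathrm{GSp}}
\newcommand{\PGSp}{\mathrm{PGSp}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\aSh}{a_{\mathrm{Sh}}}
\newcommand{\aWh}{a_{\mathrm{Wh}}}

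\begin{document}

\title[Duality for the Bump--Friedberg--Ginzburg integral]{A short proof of relative Langlands duality for the Bump--Friedberg--Ginzburg integral, with two corrections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cauchi, Chen and Gutierrez Terradillos have interpreted the Bump--Friedberg--Ginzburg integral on $\mathrm{GSO}_6$ and a companion integral on $\mathrm{GSpin}_6$ as a singular Langlands dual pair. We evaluate both by one unfolding, three Hecke relations and Fourier inversion on a finite group. The calculation corrects their statement in two places. The discrepancy is $1$ rather than $-5$, and their sum over all quadratic twists computes only the part of the $\mathrm{GSpin}_6$-period on which the similitude is a square.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Let $F$ be the function field of a curve over a finite field, and let $G$ and $\check G$ be Langlands dual split groups. In the relative Langlands program of Ben-Zvi--Sakellaridis--Venkatesh \cite{BZSV}, a $G$-space $X$ gives rise to two invariants: an \textit{automorphic period} $P_X$, evaluated on cusp forms on $G$, and a \textit{spectral period} $L_X$, evaluated on $G$-valued $L$-parameters. Duality between $X$ and a $\check G$-space $\check X$ should match $P_X$ with $L_{\check X}$ and $P_{\check X}$ with $L_X$. Chen--Venkatesh \cite{CV} found singular spaces for which both identities hold up to a factor $\Delta^{a/4}$, where $\Delta$ is the discriminant of the curve. The integer $a$ is called the \textit{discrepancy}.

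\subsection{The Bump--Friedberg--Ginzburg integral and its dual}

The integral of \cite{BFG}, studied further in \cite{CG1,CG2}, pairs a cusp form on $\PGL_4$ with a Siegel Eisenstein series on $\PGSp_4$. Cauchi--Chen--Gutierrez Terradillos \cite{CCG} attach it to the cone $Y$ over the Lagrangian Grassmannian $\mathrm{LGr}(2,4)$. The groups and spaces involved are
\[
G=\mathrm{GSpin}_6,\quad X=Y\times^{\GSp_4}G,\qquad
\check G=\mathrm{GSO}_6,\quad \check X_0=Y\times^{\PGSp_4\times\Gm}\check G,
\]
together with the stack $\check X=[\check X_0/\mu_2]$, where $\mu_2$ scales $Y$. The integral evaluated under the name $P_{\check X}$ in \cite[Lemma 2.18 and \S6.2]{CCG} is $P_{\check X_0}$. The spectral period $L_{\check X}$ is the sum of $L_{\check X_0}$ over all unramified quadratic twists. The main theorem of \textit{op.\ cit.} (Theorem 1, made precise in Theorems 6.1, 6.10 and 6.16) asserts that $X$ and $\check X$ are dual with discrepancy $-5$.

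\subsection{Main results}

We give a short evaluation of the same two automorphic periods, for the same class of cusp forms. The precise form of the following statement is Theorem \ref{thm main}.

\begin{mainthm}\label{thm intro}
Let $f_1$ and $f_2$ be Whittaker normalized, everywhere unramified, tempered cusp forms on $G$ and $\check G$, with $L$-parameters $\varphi_1$ and $\varphi_2$. Then
\[
P_X(f_1)=\Delta^{1/4}L_{\check X_0}(\varphi_1),\qquad
P_{\check X_0}(f_2)=\Delta^{1/4}L_X(\varphi_2).
\]
Moreover $\sum_\kappa P_X(f_1\otimes\kappa)=\Delta^{1/4}L_{\check X}(\varphi_1)$, where $\kappa$ runs over the unramified Hecke characters with $\kappa^2=1$.
\end{mainthm}

This is not literally the statement of \cite{CCG}, \textit{which is false as printed}. There are two differences.
\begin{itemize}
\item The discrepancy is $1$. The value $-5$ results from an omitted Jacobian equal to $\Delta^{3/2}$.
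\item The period $P_X(f_1)$ is a finite sum of quotients of $L$-functions, but only characters occurring in the six-dimensional representation of $\varphi_1$ contribute. To obtain the stacky sum $L_{\check X}$, one must sum over twists on the automorphic side too.
\end{itemize}
In \S\ref{subsec discrepancy} we locate both points in \textit{op.\ cit.} and give a counterexample to the printed formulae.

\subsection{Tools and earlier work}

The argument of \cite{CCG} unfolds the two periods separately. It uses uniqueness of Shalika functionals and Sakellaridis' formula \cite{Sak} for the spherical Shalika function. On $\mathrm{GSpin}_6$ it also needs the extension of cuspidal representations to $\GL_4\times\GL_1$, the local theory of their restrictions, and the spectral decomposition for $\GL_2$. We use none of these results.

\subsubsection{One integral for both periods}
Both periods are built from one theta function on $\PGSp_4\times\Gm$. Fourier inversion on the finite group $\Pic/2\Pic$ (Lemma \ref{lem Fourier}) writes $P_X$ as a finite sum of integrals of the same shape as $P_{\check X_0}$. So only one unfolding is needed, and it is that of \cite{BFG,CG2}. Passing between groups with the same derived group by summing over characters is a familiar device; see \cite{LL}, and \cite{Chen} for its role in relative duality.

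\subsubsection{Hecke relations}
The unfolded integral requires one generating series of Shalika values, which we obtain from three linear relations (Lemma \ref{lem local}). For $\GL_4$ the value of this series is known \cite{BFG,Sak,CG1}. The method of Hecke recursions is that of Andrianov \cite{And} and Sugano \cite{Sug}, and as in \cite{PSR} it yields an Euler product without a uniqueness theorem. Our relations involve only Hecke eigenvalues of even degree, so they apply directly to $\mathrm{GSpin}_6$.

\subsubsection{Normalization}
The remaining ingredient is the Jacquet--Shalika formula \cite{JS} for the Shalika period, which is quoted in \cite{CCG}. We need it on $\mathrm{GSpin}_6$ and with its exact constant, so \S\ref{sec Shalika} repeats their argument in the unramified case.

\subsection{Notation and conventions}\label{subsec notation}

\subsubsection{Curves and measures}
The curve $\Sigma$ is smooth, projective and geometrically connected of genus $g_\Sigma$ over $\F_q$, with $q$ odd, and $\Delta=q^{2g_\Sigma-2}$. Let $\oo\subset\A$ be the integral adeles and put $\Pic=F^\times\backslash\A^\times/\oo^\times$. Following \cite{CV}, fix an idele $\partial^{1/2}$ and a character $\psi$ of $F\backslash\A$ with conductor $\partial^{-1}\oo$, so that $|\partial|=\Delta^{-1}$.

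We write $[R]=R(F)\backslash R(\A)$. If $R$ is reductive, $R(\oo)$ has volume $1$. If $R$ is unipotent, $[R]$ has volume $1$, so that $R(\oo)$ has volume $\Delta^{-\dim R/2}$.

\subsubsection{Cusp forms and parameters}
A \textit{cusp form} is an everywhere unramified cuspidal Hecke eigenform which is tempered up to a character twist. Its $L$-parameter is a semisimple $\ell$-adic homomorphism from the unramified Weil group $\Gamma$ to the dual group, matching all Satake parameters under a fixed isomorphism $\overline{\mathbf Q}_\ell\simeq\C$. Characters of $\Gamma$ are identified with characters of $\Pic$. For such a character $\omega$, let $S(\omega)$ be the finite set of characters $\varepsilon$ of $\Pic$ with $\varepsilon^2=\omega$.

\subsubsection{Standard facts}
We use the following general results.
\begin{enumerate}
\item[(F1)] Cusp forms are compactly supported modulo the center \cite{Har}.
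\item[(F2)] If $\rho$ is a semisimple $\ell$-adic representation of $\Gamma$ whose Frobenius eigenvalues have absolute value $1$, then $\operatorname{ord}_{s=1}L(s,\rho)=-\dim\rho^\Gamma$ \cite{Del}.
\item[(F3)] If $\rho$ is orthogonal of rank $r$, then $L(s,\rho)=\Delta^{r(1/2-s)}L(1-s,\rho)$. This is Grothendieck's functional equation. The sign is $+1$ because the pairing on $H^1$ is alternating.
\end{enumerate}
In \S\ref{sec Shalika} we also use the Casselman--Shalika formula for Whittaker functions and the residue of the Eisenstein series on $\PGL_2$, both recalled there.

\section{Geometric preliminaries}

\subsection{Groups and spaces}

We use the presentations
\[
G=\{(g,\lambda)\in\GL_4\times\Gm:\det g=\lambda^2\},\qquad
\check G=(\GL_4\times\Gm)/\{(z,z^{-2})\},
\]
and regard $\lambda$ as a character of $G$, with kernel $\SL_4$. For $g\in\GL_2$, $a\in\Gm$ and $B\in\mathrm{Mat}_2$, define elements of $G$ by
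\[
m(g)=(\diag(g,g),\det g),\qquad t(a)=(\diag(a,a,1,1),a),\qquad
u(B)=\left(\left[\begin{smallmatrix}1&B\\0&1\end{smallmatrix}\right],1\right).
\]
Let $U$ be the group of all $u(B)$. Let $H=\GSp_4$ be the similitude group of $\left[\begin{smallmatrix}0&j\\ j&0\end{smallmatrix}\right]$, where $j=\left[\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right]$, and let $\nu$ be its similitude character. We embed $H$ in $G$ by $h\mapsto(h,\nu(h))$. Its Siegel parabolic $P$ has unipotent radical $N=\{u(B):\tr B=0\}$ and Levi subgroup $\{m(g)t(a)\}$. On the latter, $\nu=a\det g$ and the modulus character is $|a|^3$. On the dual side we have
\[
\overline H'=(H\times\Gm)/\{(z,z^{-2})\}\subset\check G,\qquad
\overline H'\simeq\PGSp_4\times\Gm,\quad (h,x)\mapsto(h,y)=(h,\nu(h)x).
\]

Let $Y$ be the cone of bivectors $v_1\wedge v_2$, where $v_1,v_2$ are row vectors orthogonal for the symplectic form. It is graded by scaling, and $\PGSp_4\times\Gm$ acts on it by
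\[
\xi\cdot(h,y)=y\,\nu(h)^{-1}\,\xi h .
\]
The group $H$ acts through $h\mapsto(h,\nu(h))$. Thus $Y$ is the null cone of the five-dimensional orthogonal representation $\wedge^2_0$ of $\PGSp_4$, twisted by $y$. Its volume form has weight $5-2=3$ and eigencharacter $\eta=y^3$. The spaces
\[
X=Y\times^HG\quad\text{and}\quad\check X_0=Y\times^{\overline H'}\check G
\]
are $Y$-bundles over $\check M=H\backslash G$ and $\check W_0=\overline H'\backslash\check G$.

Let $\mu$ be a cusp form on $G$, and define $\omega$ by $\mu(m(z)x)=\omega(z)\mu(x)$ for scalars $z$. Let $V$ be the composite of its $L$-parameter with $(g,x)\mapsto x\cdot{\wedge^2g}$. This is a six-dimensional representation of $\Gamma$ preserving a quadratic form up to $\omega$. Replacing $\mu$ by $\mu\otimes\kappa:=\mu\cdot(\kappa\circ\lambda)$ replaces $V$ by $V\otimes\kappa$.

A cusp form on $\check G$ is a product $f\otimes\chi$, where $f$ is a cusp form on $\GL_4$ with central character $\chi^2$. We attach to it the cusp form $\mu_f(g,\lambda)=f(g)$ on $G$. For this form $V=\wedge^2\varphi_f$ and $\chi\in S(\omega)$.

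\subsection{Automorphic periods}

Let $(G_1,X_1)$ be $(G,X)$ or $(\check G,\check X_0)$. By definition \cite[Definition 2.4]{CCG}, $P_{X_1}$ is the integral over $[G_1]$ against
\[
\Delta^{(\dim X_1-\dim G_1-3)/4}\,|\eta(g)|^{1/2}\sum_{x}\mathbf 1_{X_1(\oo)}(x\partial^{1/2}g).
\]
Here $x$ runs over the points of $X_1(F)$ which are not vertices of fibers, and the exponent is $(9-16-3)/4=-5/2$. Define a function on $[\PGSp_4\times\Gm]$ by
\begin{equation}\label{eq theta}
\theta(h,y)=\Delta^{-5/2}|y|^{3/2}\sum_{0\neq\xi\in Y(F)}\mathbf 1_{Y(\oo)}\big(\partial^{1/2}\xi\cdot(h,y)\big).
\end{equation}
Over $k=F$, $F_v$ or $\oo_v$, every unimodular alternating form has a symplectic basis. Hence $G_1(k)$ is transitive on the $k$-points of the base $H_1\backslash G_1$, where $H_1=H$ or $\overline H'$, and $X_1(k)=(Y(k)\times G_1(k))/H_1(k)$. The kernel above is therefore the sum over $H_1(F)\backslash G_1(F)$ of translates of the right $G_1(\oo)$-invariant function supported on $H_1(\A)G_1(\oo)$ which equals $\theta$ on $H_1(\A)$. Unfolding this sum gives
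\begin{equation}\label{eq periods}
P_X(\mu)=\int_{[H]}\mu(h)\,\theta(h,\nu(h))\,dh,\qquad P_{\check X_0}(f\otimes\chi)=I(\mu_f,\chi),
\end{equation}
where, for $\varepsilon\in S(\omega)$,
\begin{equation}\label{eq I}
I(\mu,\varepsilon)=\int_{[\PGSp_4]}\int_{[\Gm]}\mu(h)\,\varepsilon\big(y/\nu(h)\big)\,\theta(h,y)\,dy\,dh .
\end{equation}
The integrals \eqref{eq periods} are the starting points of \cite[\S6.1 and \S6.2]{CCG}. We write $P_X^{\square}(\mu)$ for the first of them restricted to those $h$ for which $\nu(h)$ is a square in $\Pic$.

As in \cite[Remark 2.14]{CCG}, period identities are understood by analytic continuation. We prove them after replacing $(\mu,\varepsilon)$ by $(\mu\otimes|\cdot|^s,\varepsilon|\cdot|^s)$ with $\operatorname{Re}s\gg0$, and the results are rational in $q^{-s}$.

\subsection{Spectral periods}

For $\varepsilon\in S(\omega)$, consider the virtual representation $\rho_\varepsilon=V\otimes\varepsilon^{-1}-\mathbf 1$. Put
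\[
E=\{\varepsilon\in S(\omega):\varepsilon\text{ occurs in }V\},\qquad
\Lambda(\rho,\varepsilon)=\varepsilon(\partial^{-3/2})\,\frac{L(1/2,\rho\otimes\varepsilon)}{L(1,\varepsilon^2)}.
\]
We assume here that each $\varepsilon\in E$ occurs only once in $V$. Proposition \ref{prop JS} will show this for all normalized forms. The $\varepsilon$-line is then non-isotropic, since $V$ is semisimple and $\varepsilon^2=\omega$. Its orthogonal complement is $\rho_\varepsilon\otimes\varepsilon$, so $\rho_\varepsilon$ is an orthogonal representation of rank $5$ without invariants.

The variety $\check W_0$ parametrizes non-isotropic lines in the six-dimensional representation. Its fixed points are therefore indexed by $E$. The variety $\check M$ parametrizes vectors of a given nonzero norm in $\wedge^2\otimes\lambda^{-1}$. The parameter of $f\otimes\chi$ thus has two opposite fixed points on $\check M$ if $\chi\in E$, and none otherwise. At a fixed point belonging to $\varepsilon$, the tangent space of the base is $\rho_\varepsilon$ and the fiber is the null cone in $\rho_\varepsilon\otimes\varepsilon$. For $\operatorname{Re}s\gg0$, only the vertex of this cone is fixed.

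In the spectral period \cite[Definition 2.6]{CCG} of a space of dimension $d$ whose volume form has weight $e$, a fixed point contributes $\Delta^{(e-d)/4}(\eta\circ\varphi)(\partial^{-1/2})$ times the Euler product of graded traces of Frobenius on its completed local ring. The base has trivial grading and contributes $\Delta^{-5/4}L(0,\rho_\varepsilon)$. The fiber is cut out by one quadric of character $\varepsilon^2$ and contributes $\Delta^{-1/4}\Lambda(\rho_\varepsilon,\varepsilon)$. Using (F3), set
\[
\ell_\varepsilon=\Delta^{-5/4}L(0,\rho_\varepsilon)=\Delta^{5/4}L(1,\rho_\varepsilon)\quad(\varepsilon\in E),\qquad \ell_\varepsilon=0\quad(\varepsilon\notin E).
\]
For the parameters $\varphi_1$ of $\mu$ and $\varphi_2$ of $f\otimes\chi$, we obtain
\begin{align}
L_{\check W_0}(\varphi_1)&=\sum_{\varepsilon\in E}\ell_\varepsilon,&
L_{\check X_0}(\varphi_1)&=\Delta^{-1/4}\sum_{\varepsilon\in E}\ell_\varepsilon\,\Lambda(\rho_\varepsilon,\varepsilon),\label{eq spectral 1}\\
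L_{\check M}(\varphi_2)&=2\ell_\chi,&
L_X(\varphi_2)&=\Delta^{-1/4}\cdot2\ell_\chi\,\Lambda(\rho_\chi,\chi).\label{eq spectral 2}
\end{align}
Finally, the stacks $\check X=[\check X_0/\mu_2]$ and $\check W=[\check W_0/\mu_2]$ are induced from $\overline H'\times\mu_2$. Their spectral periods sum over lifts to this group, so
\begin{equation}\label{eq spectral stack}
L_{\check X}(\varphi_1)=\sum_{\kappa\in S(1)}L_{\check X_0}(\varphi_1\otimes\kappa),\qquad
L_{\check W}(\varphi_1)=|S(1)|\,L_{\check W_0}(\varphi_1).
\end{equation}

\section{Automorphic preliminaries}

\subsection{Fourier inversion along the similitude}

The next lemma will be applied to $\GSp_4$ and to $\GSp_2=\GL_2$.

\begin{lem}\label{lem Fourier}
Let $\phi$ be a function on $[\GSp_{2r}]/\GSp_{2r}(\oo)$ with central character $\omega$ and compact support modulo the center. For every $h\in\GSp_{2r}(\A)$,
\[
\int_{[\Sp_{2r}]}\phi(lh)\,dl=\frac12\sum_{\varepsilon\in S(\omega)}\varepsilon(\nu(h))\int_{[\PGSp_{2r}]}\phi(g)\,\varepsilon^{-1}(\nu(g))\,dg .
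\]
\end{lem}

\begin{proof}
The left side is $\phi_1(\nu(h))$ for a function $\phi_1$ on $\Pic$ satisfying $\phi_1(z^2y)=\omega(z)\phi_1(y)$. The squares have finite index in $\Pic$, so $\phi_1=\sum_{\varepsilon\in S(\omega)}c_\varepsilon\varepsilon$ for some constants $c_\varepsilon$.

Let $c$ be the volume of the degree zero part of $[\Gm]$. Integrate $\phi\cdot(\varepsilon^{-1}\circ\nu)$ over the part of $[\GSp_{2r}]$ where $\deg\nu\in\{0,1\}$. Fibering by $\nu$ gives $2c\,c_\varepsilon$, because a nontrivial quadratic character sums to zero over the classes of degree $0$ or $1$. Fibering over $[\PGSp_{2r}]$ gives $c\int_{[\PGSp_{2r}]}\phi\cdot(\varepsilon^{-1}\circ\nu)$. Both fibrations respect our measures, since both homomorphisms are surjective on points over $F$, $\A$ and $\oo$. Comparing the two values gives $c_\varepsilon$.
\end{proof}

\subsection{The local computation}

In this subsection we fix a place $v$ and write $\varpi$ and $q$ for $\varpi_v$ and $q_v$. Let $K_n=\GL_n(\oo_v)$. For $1\le i\le3$, let $T_i$ be the Hecke operator on $\GL_4(F_v)/K_4$ given by the diagonal matrix with $i$ entries $\varpi$ and $4-i$ entries $1$. Its Satake transform is $q^{i(4-i)/2}\tr\wedge^i$.

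Projection to $\GL_4$ identifies $G(F_v)/G(\oo_v)$ with the set of cosets $gK_4$ for which $\det g$ has even valuation. By the Cartan decomposition, it identifies the Hecke algebra of $G$ with the even degree part of that of $\GL_4$. This respects Satake transforms, the unipotent radicals of the Borel subgroups being the same. Write a Satake parameter for $G$ as $(A,1)\in\check G(\C)$ and put $e_i=\tr\wedge^iA$. An eigenfunction $\Omega$ with this parameter, extended by zero to $\GL_4(F_v)/K_4$, then satisfies
\begin{equation}\label{eq eigen}
T_2\Omega=q^2e_2\Omega,\qquad T_iT_j\Omega=q^3e_ie_j\Omega\quad(i,j\in\{1,3\}).
\end{equation}

\begin{lem}\label{lem local}
Let $\psi_0$ be a character of $F_v$ with conductor $\oo_v$. Let $\Omega$ be a Hecke eigenfunction on $G(F_v)/G(\oo_v)$ with parameter $(A,1)$, where $\det A=1$. Suppose that $\Omega(u(B)m(g)x)=\psi_0(\tr B)\Omega(x)$ for all $B$, $g$ and $x$. Then
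\[
\sum_{n\in\mathbf Z}q^{2n}\,\Omega(t(\varpi^n))\,Z^n=\Omega(1)\,\frac{(1-Z)(1-Z^2)(1-q^{-1}Z)}{\det(1-Z\cdot{\wedge^2A})}.
\]
\end{lem}

\begin{proof}
Let $\mathcal C$ be the space of all functions on $\GL_4(F_v)/K_4$ with the stated equivariance. It is stable under the $T_i$. For $\Phi\in\mathcal C$ and $y\in\GL_2(F_v)$, put $\Phi[y]=\Phi(\diag(y,1))$. This function is $K_2$-bi-invariant, and it determines $\Phi$ by the Iwasawa decomposition. It vanishes unless $y$ is integral, by right invariance under $U(\oo_v)$. We abbreviate $\Phi[\diag(\varpi^a,\varpi^b)]$ to $\Phi[a,b]$.

On bi-invariant functions on $\GL_2(F_v)$, let $\sigma$ be translation by the scalar $\varpi$, and let $\tau$ be the Hecke operator of $\diag(1,\varpi^{-1})$. Thus
\[
\tau\Phi[n,n]=(q+1)\Phi[n,n-1],\qquad \tau\Phi[n+1,n]=\Phi[n,n]+q\,\Phi[n+1,n-1].
\]
The cosets in $T_i$ correspond to subspaces of codimension $i$ in $\F_q^2\oplus\F_q^2$. Sort these by their intersection with the first summand, of codimension $j$, and their image in the second, of codimension $k=i-j$. This gives representatives $u(B)\diag(g_1,g_2)$, where $g_1$ and $g_2$ run over the cosets of the operators $T_j$ and $T_k$ of $\GL_2$ (with $T_0=1$), and $B$ takes $q^{j(2-k)}$ integral values. For integral $y$ we get
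\[
(T_i\Phi)[y]=\sum_{j+k=i}q^{j(2-k)}\sum_{g_1,g_2}\Phi[g_2^{-1}yg_1].
\]
For $j=0,1,2$, the sum over $g_1$ acts as $1,\sigma\tau,\sigma$. For $k=0,1,2$, the sum over $g_2$ acts as $1,\tau,\sigma^{-1}$, because bi-invariant functions are invariant under transposition. Hence, at integral $y$,
\begin{equation}\label{eq Hecke}
T_1=T_3=(1+q^2\sigma)\tau,\qquad T_2=q^4\sigma+q\sigma\tau^2+\sigma^{-1}.
\end{equation}
In particular $T_1=T_3$ on $\mathcal C$. We may assume $\Omega\ne0$, and then $(T_1-T_3)^2\Omega=0$ gives $e_1=e_3$.

Put $a_n=\Omega[n,n]$, $b_n=(T_1\Omega)[n+1,n]$ and $c_n=\tau\Omega[n+1,n]$. These vanish for $n<0$, and $c_0=a_0$. Apply \eqref{eq Hecke} to $T_1\Omega$ at $[n+1,n]$, and to $T_1(T_1\Omega)$ and $T_2\Omega$ at $[n,n]$. By \eqref{eq eigen}, for $n\ge0$,
\begin{align*}
b_n&=c_n+q^2c_{n+1},\\
q^3e_1^2a_n&=(q+1)(b_{n-1}+q^2b_n),\\
q^2e_2a_n&=q^4a_{n+1}+q(q+1)c_n+a_{n-1}.
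\end{align*}
Let $\mathsf a=\sum q^{2n}a_nZ^n$, define $\mathsf b$ and $\mathsf c$ in the same way, and put $r=1+q^{-1}$. The relations become
\[
Z\mathsf b=(1+Z)\mathsf c-a_0,\qquad e_1^2\mathsf a=r(1+Z)\mathsf b,\qquad(1-e_2Z+Z^2)\mathsf a+rZ\mathsf c=a_0 .
\]
Multiply the third by $(1+Z)^2$ and substitute the first two. The result is
\begin{equation}\label{eq solved}
\big((1+Z)^2(1-e_2Z+Z^2)+e_1^2Z^2\big)\,\mathsf a=(1+Z)(1-q^{-1}Z)\,a_0 .
\end{equation}
Since $e_1=e_3$ and $\det A=1$, the eigenvalues of $A$ have the form $\alpha^{\pm1},\beta^{\pm1}$. With $p_1=\alpha+\alpha^{-1}$ and $p_2=\beta+\beta^{-1}$, we have $e_1=p_1+p_2$ and $e_2=p_1p_2+2$. The quartic in \eqref{eq solved} is therefore
\[
1-p_1p_2Z+(p_1^2+p_2^2-2)Z^2-p_1p_2Z^3+Z^4=\prod_{\pm,\pm}(1-\alpha^{\pm1}\beta^{\pm1}Z)=\frac{\det(1-Z\cdot{\wedge^2A})}{(1-Z)^2}.
\]
This proves the lemma.
\end{proof}

\section{The Shalika period}\label{sec Shalika}

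\subsection{Shalika and Whittaker normalizations}

Consider the elements
\[
\aSh=\diag(\partial^{-1/2},\partial^{-1/2},\partial^{1/2},\partial^{1/2}),\qquad
\aWh=\diag(\partial^{-3/2},\partial^{-1/2},\partial^{1/2},\partial^{3/2})
\]
of $\SL_4(\A)\subset G(\A)$. For a cusp form $\mu$ on $G$ and $\varepsilon\in S(\omega)$, put
\[
\mu_\Psi(x)=\int_{[U]}\mu(u(B)x)\,\psi(\tr B)\,dB,\qquad
\mathcal S_\varepsilon(x)=\int_{[\PGL_2]}\mu_\Psi(m(g)x)\,\varepsilon^{-1}(\det g)\,dg .
\]
By (F1), $\mu$ vanishes when the underlying rank four bundle is sufficiently unstable. Hence $\mu|_{[H]}$ and $g\mapsto\mu_\Psi(m(g)x)$ are compactly supported modulo the center. The Shalika periods of \cite[\S3]{CCG} are
\[
P_M(\mu,\varepsilon)=\Delta^{-7/4}\mathcal S_\varepsilon(\aSh),\qquad
P_W(\mu)=\Delta^{-7/4}\int_{[\SL_2]}\mu_\Psi(m(l)\aSh)\,dl,
\]
with $P_M(f\otimes\chi)=P_M(\mu_f,\chi)$. (The constant there is $\Delta^{-15/4}$, for the measure giving $[U]$ volume $\Delta^2$.) Lemma \ref{lem Fourier} for $\GL_2$ gives
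\begin{equation}\label{eq PW}
P_W(\mu)=\frac12\sum_{\varepsilon\in S(\omega)}P_M(\mu,\varepsilon).
\end{equation}
A form is \textit{Shalika normalized} if $P_W(\mu)=1$, respectively $P_M(f\otimes\chi)=1$.

Let $N_4$ be the upper triangular unipotent subgroup of $\SL_4$, and put
\[
\mathcal W(x)=\int_{[N_4]}\mu(nx)\,\psi(n_{12}+n_{23}-n_{34})\,dn .
\]
Following \cite[\S2.2]{CV}, $\mu$ is \textit{Whittaker normalized} if $\mathcal W(\aWh)=\Delta^{5-6/4}=\Delta^{7/2}$. We call $f\otimes\chi$ Whittaker normalized if $\mu_f$ is.

\begin{rem}
Conjugation by $\diag(1,1,1,-1)$ carries our symplectic form and generic character to the form used in \cite{CCG} (up to sign) and the standard character. So our choice of signs does not affect Theorem \ref{thm intro}. This conjugation fixes every cusp form on $\check G$, and every cusp form on $G$ if $-1$ is a square in $\F_q$. Otherwise, in the coordinates of \textit{op.\ cit.}, $P_W$ should be formed with the conjugate Shalika subgroup and character that appear in its Lemma 6.3.
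\end{rem}

\subsection{The Jacquet--Shalika formula}

\begin{prop}\label{prop JS}
Let $\varepsilon\in S(\omega)$. If $\mathcal W(\aWh)=0$, then $P_M(\mu,\varepsilon)=0$. If $\mu$ is Whittaker normalized, then $\varepsilon$ occurs at most once in $V$, and $P_M(\mu,\varepsilon)=2\ell_\varepsilon$.
\end{prop}

\begin{proof}
Replacing $\mu$ by $\mu\otimes\varepsilon^{-1}$, we may assume $\varepsilon=\omega=1$. Put $\phi(g)=\mu_\Psi(m(g)\aSh)$, a compactly supported function on $[\PGL_2]$. Let $\phi_0(a)$ be the value of its constant term at $\diag(a,1)$. We claim that
\begin{equation}\label{eq constant term}
\phi_0(a)=\Delta^{1/2}|a|^{-1}\sum_{\alpha\in F^\times}\mathcal W\big(t(\alpha a\partial^2)\aWh\big).
\end{equation}

Write $x_{ij}$ for the root subgroups of $\SL_4$. Let $N'=\{n\in N_4:n_{23}=0\}$ and $C=\{n\in N':n_{13}+n_{24}=0\}$. Put $\psi'(n)=\psi(n_{12}-n_{34})$ and $\mu'(x)=\int_{[N']}\mu(nx)\psi'(n)\,dn$. Matrix multiplication shows that
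\begin{equation}\label{eq exchange}
\psi'\big(x_{32}(r)\,n\,x_{32}(-r)\big)=\psi'(n)\,\psi\big(-r(n_{13}+n_{24})\big)\qquad(n\in N'(\A)).
\end{equation}
Let $w\in\SL_4(\F_q)$ exchange the second and third basis vectors and negate the fourth. Conjugation by $w$ preserves $\mu$. It carries the unipotent group in the definition of $\phi_0$ to $C\rtimes x_{32}$, with character $\psi'$ on $C$ and trivial character on $x_{32}$. It carries $m(\diag(a,1))\aSh$ to
\[
D=\big(\diag(a\partial^{-1/2},a\partial^{1/2},\partial^{-1/2},\partial^{1/2}),a\big)=t(a\partial^2)\,\aWh\,m(\partial^{-1}).
\]
By \eqref{eq exchange}, Fourier expansion along $N'/C$ reads $\int_{[C]}\mu(cx)\psi'(c)\,dc=\sum_{\beta\in F}\mu'(x_{32}(\beta)x)$. Therefore
\[
\phi_0(a)=\int_\A\mu'(x_{32}(r)D)\,dr .
\]
For $z\in a\oo$ the element $D^{-1}x_{13}(z)D$ is integral, so \eqref{eq exchange} gives $\mu'(x_{32}(r)D)=\psi(rz)\mu'(x_{32}(r)D)$. The integrand is thus supported on $a^{-1}\partial^{-1}\oo$, a set of volume $\Delta^{1/2}|a|^{-1}$. On this set $D^{-1}x_{32}(r)D$ is integral, so the integrand equals $\mu'(D)$. Finally, Fourier expansion along $x_{23}$ and cuspidality along $U$ give $\mu'(D)=\sum_{\alpha\in F^\times}\mathcal W(t(\alpha)D)$. This proves \eqref{eq constant term}.

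For an idele $b$ with valuations $n_v$, the Casselman--Shalika formula \cite{CS} states that
\[
\mathcal W(t(b)\aWh)=\mathcal W(\aWh)\,|b|^2\prod_vs_{n_v}(A_v).
\]
Here $(A_v,1)$ is the Satake parameter and $s_n$ is the character of highest weight $(n,n,0,0)$, taken to be zero for $n<0$. This is the character of the harmonic polynomials of degree $n$ on $\wedge^2\C^4$, so $\sum_ns_n(A_v)Z^n=(1-Z^2)/\det(1-Z\cdot{\wedge^2A_v})$.

Let $\mathrm{Eis}(g,s)$ be the spherical Eisenstein series on $\PGL_2$ formed from $\diag(a,1)\mapsto|a|^s$. Unfolding it for $\operatorname{Re}s\gg0$, and substituting $b=a\partial^2$, we find
\begin{align*}
\int_{[\PGL_2]}\phi(g)\,\mathrm{Eis}(g,s)\,dg&=\Delta^{1/2}\int_{[\Gm]}\phi_0(a)|a|^{s-1}\,da\\
&=\Delta\int_{\A^\times}\mathcal W(t(a\partial^2)\aWh)\,|a|^{s-2}\,da
=\Delta^{2s-3}\,\mathcal W(\aWh)\,\frac{L(s,V)}{\zeta(2s)}.
\end{align*}
The Eisenstein series has a simple pole at $s=1$ with constant residue. Its constant term is $|a|^s+\Delta^{-1/2}\frac{\zeta(2s-1)}{\zeta(2s)}|a|^{1-s}$, so $\mathrm{Eis}(g,s)/\zeta(s)$ tends to $(2\Delta^{1/2}\zeta(2))^{-1}$ as $s\to1$. Hence
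\[
P_M(\mu,1)=\Delta^{-7/4}\int_{[\PGL_2]}\phi(g)\,dg=2\Delta^{-9/4}\lim_{s\to1}\mathcal W(\aWh)\frac{L(s,V)}{\zeta(s)} .
\]
The first assertion follows. If $\mathcal W(\aWh)=\Delta^{7/2}$, finiteness of the limit and (F2) give $\dim V^\Gamma\le1$. The right side is then $2\Delta^{5/4}L(1,V-\mathbf 1)$ if $V^\Gamma\neq0$, and zero otherwise.
\end{proof}

\section{Singular relative Langlands duality}

We can now state the main result precisely.

\begin{thm}\label{thm main}
Let $\mu$ and $f\otimes\chi$ be cusp forms on $G$ and $\check G$, with $L$-parameters $\varphi_1$ and $\varphi_2$.
\begin{enumerate}
\item For Whittaker normalized forms,
\[
P_X(\mu)=\Delta^{1/4}L_{\check X_0}(\varphi_1),\qquad P_{\check X_0}(f\otimes\chi)=\Delta^{1/4}L_X(\varphi_2).
\]
That is, $(G,X)$ and $(\check G,\check X_0)$ are weakly numerically dual, and both discrepancies equal $1$.
\item For Shalika normalized forms,
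\[
P_X(\mu)=\Delta^{1/4}\frac{L_{\check X_0}(\varphi_1)}{L_{\check W_0}(\varphi_1)},\qquad
P_{\check X_0}(f\otimes\chi)=\Delta^{1/4}\frac{L_X(\varphi_2)}{L_{\check M}(\varphi_2)}=\chi(\partial^{-3/2})\frac{L(1/2,\rho_\chi\otimes\chi)}{L(1,\chi^2)}.
\]
\item For Shalika normalized $\mu$, we have $P^\square_X(\mu)=\Delta^{1/4}L_{\check X}(\varphi_1)/L_{\check W}(\varphi_1)$. If $E=\{\varepsilon_0\}$, this reads
\[
P_X^\square(\mu)=\frac1{|S(\omega)|}\sum_{\varepsilon\in S(\omega)}\varepsilon(\partial^{-3/2})\frac{L(1/2,\rho_{\varepsilon_0}\otimes\varepsilon)}{L(1,\varepsilon^2)}.
\]
\end{enumerate}
\end{thm}

The representations $\rho_\chi$ and $\rho_{\varepsilon_0}$ are those denoted $\wedge_0^2$ and $\wedge_0^{\varsigma_0}$ in \cite{CCG}. Theorem \ref{thm intro} follows from part (1) and \eqref{eq spectral stack}, since twisting preserves the Whittaker normalization.

\subsection{The unfolding}

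\begin{prop}\label{prop unfolding}
For every cusp form $\mu$ on $G$ and every $\varepsilon\in S(\omega)$,
\[
I(\mu,\varepsilon)=P_M(\mu,\varepsilon)\,\Lambda(\rho_\varepsilon,\varepsilon).
\]
\end{prop}

\begin{proof}
Let $\xi_0\in Y(F)$ be the wedge of the last two basis vectors. Every nonzero point of $Y(F)$ is uniquely $\xi_0\cdot(\gamma,c)$, with $c\in F^\times$ and $\gamma$ in a set of representatives for $P(F)\backslash H(F)$. If $h=n\,m(g)t(a)k$ is an Iwasawa decomposition, write $a(h)=a$. Then $\xi_0\cdot(h,y)$ is $y/a(h)$ times a primitive integral vector, so $\partial^{1/2}\xi_0\cdot(h,y)$ is integral exactly when $y\in a(h)\partial^{-1/2}\oo$. Since $|\partial^{-1/2}|^{3/2}=\Delta^{3/4}$, integrating \eqref{eq theta} over $y$ gives
\begin{equation}\label{eq Tate}
\int_{[\Gm]}\theta(h,y)\varepsilon(y)\,dy=\Delta^{-\frac52+\frac34}\,\varepsilon(\partial^{-1/2})\,L(3/2,\varepsilon)\sum_{\gamma\in P(F)\backslash H(F)}\varepsilon(a(\gamma h))\,|a(\gamma h)|^{3/2}.
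\end{equation}
The sum is a Siegel Eisenstein series in its range of absolute convergence. As $\mu|_{[H]}$ is compactly supported modulo the center, \eqref{eq I} converges absolutely and we may unfold.

In Iwasawa coordinates the measure on $\PGSp_4(\A)$ is $\Delta^{3/2}|a|^{-3}\,dn\,dg\,da\,dk$, where $g\in\PGL_2(\A)$. The trace identifies $U/N$ with $\mathbf G_a$, so Fourier expansion and cuspidality give
\[
\int_{[N]}\mu(nx)\,dn=\sum_{\alpha\in F^\times}\mu_\Psi(t(\alpha)x).
\]
Using $\nu(m(g)t(a))=a\det g$, and combining the sum over $\alpha$ with the integral over $a$, we obtain
\begin{equation}\label{eq unfolded}
I(\mu,\varepsilon)=\Delta^{-1/4}\,\varepsilon(\partial^{-1/2})\,L(3/2,\varepsilon)\int_{\A^\times}\mathcal S_\varepsilon(t(a))\,|a|^{-3/2}\,da .
\end{equation}
The last step is justified by the absolute convergence of the Euler product found below.

Put $\Omega(x)=\Delta^{-7/4}\varepsilon^{-1}(\lambda(x))\,\mathcal S_\varepsilon(\aSh x)$. This function has the Hecke eigenvalues of $\mu\otimes\varepsilon^{-1}$, and
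\[
\Omega(1)=P_M(\mu,\varepsilon),\qquad\Omega(u(B)m(g)x)=\psi(-\partial^{-1}\tr B)\,\Omega(x).
\]
Substitute $a=b\partial^{-1}$ in \eqref{eq unfolded}. Since $t(a)=m(\partial^{-1/2})\,\aSh\,t(b)$, the integrand becomes
\[
\Delta^{\frac74-\frac32}\,\varepsilon(\partial^{-1})\,\Omega(t(b))\,\varepsilon(b)\,|b|^{-3/2}.
\]
The powers of $\Delta$ cancel, leaving
\[
I(\mu,\varepsilon)=\varepsilon(\partial^{-3/2})\,L(3/2,\varepsilon)\int_{\A^\times}\Omega(t(b))\,\varepsilon(b)\,|b|^{-3/2}\,db .
\]

Lemma \ref{lem local} applies to $\Omega$ as a function of any one component, the others being fixed. Apply it in turn at the finitely many places where $b$ is not a unit. It shows that $\Omega(t(b))$ is $\Omega(1)$ times the product of the corresponding coefficients of the local rational functions. Taking $Z=\varepsilon(\varpi_v)q_v^{-1/2}$ at each place, we conclude that
\[
\int_{\A^\times}\Omega(t(b))\,\varepsilon(b)\,|b|^{-3/2}\,db=P_M(\mu,\varepsilon)\,\frac{L(1/2,V)}{L(1/2,\varepsilon)\,L(1,\varepsilon^2)\,L(3/2,\varepsilon)} .
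\]
Since $\rho_\varepsilon\otimes\varepsilon=V-\varepsilon$, the proposition follows.
\end{proof}

\subsection{The two automorphic sides}

\begin{proof}[Proof of Theorem \ref{thm main}]
On $\check G$, equation \eqref{eq periods} and Proposition \ref{prop unfolding} give
\begin{equation}\label{eq final Gcheck}
P_{\check X_0}(f\otimes\chi)=P_M(f\otimes\chi)\,\Lambda(\rho_\chi,\chi).
\end{equation}
On $G$, fiber the integral \eqref{eq periods} over $y=\nu(h)$, and apply Lemma \ref{lem Fourier} to $\mu(\cdot)\theta(\cdot,y)$ for each $y$. This gives
\begin{equation}\label{eq final G}
P_X(\mu)=\frac12\sum_{\varepsilon\in S(\omega)}I(\mu,\varepsilon)=\frac12\sum_{\varepsilon\in S(\omega)}P_M(\mu,\varepsilon)\,\Lambda(\rho_\varepsilon,\varepsilon).
\end{equation}
The same use of Lemma \ref{lem Fourier} with $|\mu|$ in place of $\mu$ shows that $P_X(\mu)$ converges absolutely.

For Whittaker normalized forms, $P_M(\mu,\varepsilon)=2\ell_\varepsilon$ by Proposition \ref{prop JS}. Comparing \eqref{eq final G} with \eqref{eq spectral 1}, and \eqref{eq final Gcheck} with \eqref{eq spectral 2}, proves (1). For these forms we also have $P_M=L_{\check M}$ and, by \eqref{eq PW}, $P_W=L_{\check W_0}$.

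A Shalika normalized form has $\mathcal W(\aWh)\neq0$, by Proposition \ref{prop JS} and \eqref{eq PW}. It is therefore a Whittaker normalized form divided by $L_{\check W_0}(\varphi_1)$, respectively $L_{\check M}(\varphi_2)$. This proves (2).

Finally, $P_X^\square(\mu)$ is the average of $P_X(\mu\otimes\kappa)$ over $\kappa\in S(1)$. Twisting by $\kappa$ changes neither $P_W$ nor $L_{\check W_0}$, so (3) follows from (2) and \eqref{eq spectral stack}.
\end{proof}

\subsection{Remarks on discrepancies}\label{subsec discrepancy}

We explain where Theorem \ref{thm main} departs from \cite{CCG}.

\subsubsection{The power of $\Delta$}
The proofs of Lemmas 6.2 and 6.12 of \textit{op.\ cit.} make the substitution $h_{\partial^{1/2}}h\mapsto h$. This dilates the punctured cone by $\partial^{1/2}$. The volume form has weight $3$, so the substitution contributes a factor $|\partial^{1/2}|^{-3}=\Delta^{3/2}$, which is absent there. For instance, the weight $|x|^3$ in Lemma 6.2 should be $|x\partial^{-1/2}|^3$. Restoring the factor turns Theorem 6.16 of \textit{op.\ cit.} into the last formula of Theorem \ref{thm main}(2), and turns the discrepancy $-5$ into $-5+6=1$.

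Separately, Lemma 2.12 and Theorem 3.2 of \textit{op.\ cit.} record the contribution of the base as $\Delta^{-5/4}L(1,\wedge_0^2)$. The trivial grading gives $\Delta^{-5/4}L(0,\wedge^2_0)$ for each fixed point, in agreement with Proposition \ref{prop JS}. This factor cancels from the Shalika normalized ratios.

\subsubsection{The sum over square roots}
Proposition 5.14 of \textit{op.\ cit.} factors the terms of a sum over $S(\omega)$ using the same global constant for every $\varepsilon$. In fact the constant belonging to $\varepsilon$ is proportional to $P_M(\mu,\varepsilon)$, which vanishes unless $\varepsilon\in E$. The equally weighted sum in Theorem 6.10 of \textit{op.\ cit.} is, apart from the factor $\Delta^{-3/2}$, the value of $P_X^\square$. The following example shows that it differs from $P_X$.

\begin{example}
Take a curve of genus $2$ in any characteristic $p>5$. The group $\SL_2(\F_5)$ has two generators and order prime to $p$, so it is a quotient of the geometric fundamental group \cite[Expos\'e X]{SGA1}. After a finite extension of constants, the quotient map extends to $\Gamma$. Compose it with a faithful two-dimensional representation to obtain $\varrho$. Then $\mathrm{Sym}^3\varrho$ and $\mathrm{Sym}^4\varrho$ are irreducible, and $\wedge^2\mathrm{Sym}^3\varrho=\mathbf 1\oplus\mathrm{Sym}^4\varrho$.

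By the Langlands correspondence for $\GL_4$ \cite{Laf}, $\mathrm{Sym}^3\varrho$ is the parameter of a tempered cusp form $f$ with trivial central character. Cusp forms on $\GL_4$ are generic, so $f$ can be Whittaker normalized. For $\mu_f$ we have $E=\{1\}$, and $\ell_1\ne0$ by (F2). Hence $\mu_f$ and $f\otimes1$ can each be Shalika normalized. Twist them by $|\cdot|^s$, so that $E=\{|\cdot|^s\}$ and $\chi=|\cdot|^s$. By Theorem \ref{thm main}(2), both $P_X$ and $P_{\check X_0}$ then equal
\[
\Delta^{3s/2}\,\frac{L(s+1/2,\mathrm{Sym}^4\varrho)}{\zeta(2s+1)}.
\]
After division by $\Delta^{3s/2}$, this tends to $1$ as $s\to+\infty$.

If the formulae of \cite{CCG} held for the unitary twists, they would hold identically in $s$. Theorem 6.16 there would give the limit $\Delta^{-3/2}\ne1$. Theorem 6.10 would give the limit
\[
\frac{\Delta^{-3/2}}{|S(1)|}\sum_{\kappa\in S(1)}\kappa(\partial^{1/2})=0,
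\]
because $\partial^{1/2}$ has odd degree and so is not a square in $\Pic$. Both printed formulae therefore fail, and no change of discrepancy makes $P_X$ equal to $L_{\check X}$.
\end{example}

\end{document}
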